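\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bP{\mathbb P}
\def\bC{\mathbb C}
\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\bG{\mathbb G}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\M{\overline M}
\def\Mps{\overline M_{1,n}^{ps}}
\def\Par{\operatorname{Par}}
\def\Proj{\operatorname{Proj}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}
\def\Fut{\operatorname{Fut}}
\def\SL{\mathrm{SL}}

\begin{document}

\title[Contraction of elliptic tails and K-moduli]
{The contraction of elliptic tails and K-moduli of spaces of parabolic bundles}
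\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H10, 14J45; Secondary 14H60, 32Q20}
\keywords{moduli, pseudostable curve, log canonical model, tail, K-stability}

\begin{abstract}
Let $C$ be a smooth curve of genus one with $n\ge3$ marked points, and let
$N(C)$ be the Fano $n$-fold parametrizing rank two parabolic bundles on $C$
with weights $1/2$. We show that $N(C)$ is K-polystable, and we find all
K-polystable limits of these varieties. The closure of their locus in the
K-moduli space has normalization $\M_{1,n}(9/11)/S_n$, where
$\M_{1,n}(9/11)$ is the log canonical model obtained by contracting elliptic
tails. Along the divisor of elliptic tails, the usual limit given by conformal
blocks is K-unstable. We replace it by a variety with a
$\mathrm{PGL}_2$-action which does not depend on the tail.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\bC$. The Hassett--Keel program asks for modular descriptions of
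the log canonical models
\[
\M_{g,n}(\alpha)=\Proj\bigoplus_{r\ge0}\Gamma\bigl(\overline{\mathcal M}_{g,n},
r(K+\alpha\delta+(1-\alpha)\psi)\bigr).
\]
Its first step occurs at $\alpha=9/11$ and replaces elliptic tails by cusps
\cite{Sch,HH}. The early steps were constructed by geometric invariant theory,
as in the work of Hyeon and Lee on genus two tails in $\M_4$ \cite{HL}. More
recently the genus four program was completed with the help of K-moduli of
Fano varieties \cite{ADLW}. It is natural to ask whether log canonical models
are K-moduli spaces beyond a few cases of small dimension. In this paper we
show that they are, for a series of examples of unbounded dimension.

For a smooth $n$-pointed curve $C$ of genus one, let $N(C)$ be the moduli space
of semistable parabolic bundles of rank two and trivial determinant, the two
weights at each marked point differing by $1/2$. It is a Fano variety of
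dimension $n$, smooth when $n$ is odd. Let $\Mps=\M_{1,n}(9/11)$ be the moduli
space of pseudostable curves. It is normal, and the morphism
\[
\Upsilon:\M_{1,n}\longrightarrow\Mps
\]
contracts the divisor $\M_{1,1}\times\M_{0,n+1}$ onto its second factor and is
an isomorphism elsewhere \cite{Smyth}. Let $M^K$ denote the projective moduli
space of K-polystable $\bQ$-Fano varieties with the dimension and volume of
$N(C)$; see \cite{Xu}.

\begin{theorem}\label{T:1}
Let $n\ge3$.
\begin{enumerate}
\item $N(C)$ is K-polystable for every $C\in M_{1,n}$. In particular it has a
K\"ahler--Einstein metric.
\item The map $C\mapsto N(C)$ extends to a morphism $\Phi:\M_{1,n}\to M^K$,
whose value at $C$ is the variety $X^0(C)$ of Definition~\ref{D:X}. It
contracts exactly the curves contracted by $\Upsilon$.
\item Let $\cK_n$ be the image of $\Phi$. The induced morphism
\[
\Mps/S_n\longrightarrow\cK_n
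\]
is the normalization of $\cK_n$. If $n\ne4$, then $\cK_n$ is an irreducible
component of $M^K$.
\end{enumerate}
\end{theorem}

Here an \emph{elliptic tail} is an unmarked subcurve of arithmetic genus one
meeting the rest of the curve in a single node. Conformal blocks extend the
family $N(C)$ flatly over $\overline{\mathcal M}_{1,n}$ \cite{Manon,BG,MY}. This
extension is K-unstable at every curve with an elliptic tail
(Proposition~\ref{P:unstable}). The correct limit uses bundles of odd degree on
the tail. An elliptic curve carries only one stable bundle of rank two with a
given determinant of odd degree, and so the limit forgets the $j$-invariant.

The proof of polystability rests on a finite $2$-group of Hecke
transformations. The center of a destabilizing valuation is invariant and
rationally connected, and the denominator of the Todd class forces such a
center to have codimension at most one. The valuations that remain can be
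treated by hand. The bound from the Todd class is known
\cite{ELW,KZ}.

The closest earlier results are the following. For $n=3$, $N(C)$ is a divisor
of degree $(1,1,1,1)$ in $(\bP^1)^4$, and Cheltsov, Fedorchuk, Fujita and
Kaloghiros determined the corresponding component of $M^K$ \cite{CFFK}.
Theorem~\ref{T:1} extends their description, up to normalization, to every
dimension. Fassarella and Justo proved the Torelli theorem for $N(C)$
\cite{FJ}. For a smooth unpointed curve, the moduli space of rank two bundles
with fixed odd determinant was recently shown to be K-stable \cite{R2}. That
proof also combines two-torsion symmetries with the equivariant criterion for
K-stability, and then proceeds by an estimate along the fixed Prym varieties.
Zhao \cite[Problem~1]{Zhao} asked for a description of the resulting
compactification of $M_g$.

We expect that pseudostable curves give the answer in every genus, but we do
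not prove this, and Zhao's problem is not settled here. In genus $g$ our method
only bounds the codimension of a destabilizing center by $g$
(Remark~\ref{R:genus}). We also do not decide whether $\cK_n$ is normal.

\section{Parabolic bundles on stable pointed curves}\label{S:par}

In this section we construct the limits and summarize their properties. The
stability analysis is postponed to \S\ref{S:stab}.

\subsection{Conformal blocks and Hecke transformations}\label{S:blocks}

Let $C$ be a connected nodal curve of genus $h$ with distinct smooth points
$p=(p_1,\dots,p_m)$. Let $\Par(C,p)$ be the smooth irreducible stack of rank
two bundles $\cE$ with trivialized determinant and lines
$\ell_a\subset\cE_{p_a}$. It carries the line bundles
$L=\det R\Gamma(\cE)^{-1}$ and $Q_a=\cE_{p_a}/\ell_a$. Put
\[
W(C,p;k,\mu)=H^0\Bigl(\Par(C,p),L^k\otimes\bigotimes_aQ_a^{\mu_a}\Bigr),
\qquad \cA(C,p)=\bigoplus_{k,\mu}W(C,p;k,\mu).
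\]
We call $k$ the \emph{level}. The weight $\mu_a$ is \emph{central} if
$\mu_a=k/2$. We use the following standard facts.

\smallskip
(A) For stable $(C,p)$, the spaces $W$ are the fibres of the vector bundles of
$\mathfrak{sl}_2$ conformal blocks, and these form a sheaf of algebras on
$\overline{\mathcal M}_{h,m}$ \cite{LS,BF,Manon}. They vanish unless
$0\le\mu_a\le k$. In that range, with $\theta_i=\pi i/(k+2)$, the Verlinde
formula reads
\begin{equation}\label{E:verlinde}
\dim W=\Bigl(\frac{k+2}2\Bigr)^{h-1}\sum_{i=1}^{k+1}(\sin\theta_i)^{2-2h}
\prod_a\frac{\sin(\mu_a+1)\theta_i}{\sin\theta_i}.
\end{equation}
Factorization along a trivalent graph gives $\dim W\le(k+1)^{3h-3+m}$.

\smallskip
(B) Let $C$ be smooth. Then $L$ and the $Q_a$ freely generate the Picard group
of $\Par(C,p)$. For $0<\mu_a<k$, a point is semistable for the weights
$\mu_a/k$ if and only if some section of a positive power of
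$L^k\otimes\bigotimes Q_a^{\mu_a}$ does not vanish there \cite{LS,Pauly}. We
write
\[
N(C,p)=\Proj\bigoplus_jW(C,p;4j,(2j,\dots,2j))
\]
for the moduli space with central weights. By \cite{MS}, its points are the
conjugacy classes of representations $\rho:\pi_1(C\setminus p)\to
\mathrm{SU}(2)$ whose local monodromies have trace zero.

We need the cases $h=0$, $m\ge3$ and $h=1$, $m\ge2$. In these cases the general
point of $\Par(C,p)$ is stable, and $N(C,p)$ is normal of dimension $3h-3+m$.
The strictly semistable locus $N^{sss}$ consists of the reducible
representations. It is empty for $m$ odd and has dimension $h$ for $m$ even. A
line subbundle of degree $d$ containing $s$ of the lines $\ell_a$ violates
stability when $2d+s\ge m/2$, and its existence is a condition of codimension
at least $2d+s+h-1$. Hence
\begin{equation}\label{E:codim}
\text{the non-stable locus of $\Par(C,p)$ has codimension }\ge m/2+h-1.
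\end{equation}

\smallskip
(C) For $C$ smooth and $m\ge1$, the group
$G(C,p)=H^1(C\setminus p,\bZ/2)\simeq(\bZ/2)^{2h+m-1}$ consists of the pairs
$(S,\eta)$, where $S$ is an even subset of the marked points and
$\eta^2\simeq\cO(S)$. It acts on $\Par(C,p)$ by the Hecke transformations
\[
\cE\longmapsto\eta\otimes\ker\Bigl(\cE\to\bigoplus_{a\in S}Q_a\Bigr).
\]
On representations this is $\rho\mapsto\rho\otimes\chi$, where $\chi$ is the
corresponding sign character. Each element induces an automorphism of
$\cA(C,p)$, well defined up to the grading torus. It preserves the level and
replaces $\mu_a$ by $k-\mu_a$ for $a\in S$. We say that it \emph{flips} the
points of $S$.

\begin{lemma}\label{L:rational}
If $C$ is smooth of genus at most one, then $\cA(C,p)$ is a finitely generated
domain with rational singularities.
\end{lemma}

\begin{proof}
We follow \cite{MY}. If $m\ge5$ is odd, then $N(C,p)$ is a smooth Fano variety,
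and $\cA(C,p)$ is its Cox ring by \eqref{E:codim}. The Cox ring of a Fano
manifold is finitely generated and log terminal \cite{BCHM,GOST}. Forgetting a
marked point amounts to taking the part of weight zero at that point. This is
the invariant ring of a torus, so Boutot's theorem \cite{Boutot} gives the
general case.
\end{proof}

\subsection{Product decomposition along the boundary}\label{S:product}

From now on $(C,p)$ is a stable $n$-pointed curve of genus one, with $n\ge3$.
Put
\[
R'(C)=\bigoplus_{j\ge0}W(C,p;4j,(2j,\dots,2j)).
\]
If $C$ has no elliptic tail, set $R(C)=R'(C)$. If $C$ has an elliptic tail $Y$,
choose a point $z\in Y$ that is smooth on $C$ and set
\begin{equation}\label{E:twist}
R(C)=\bigoplus_{j\ge0}W(C,(p,z);4j,(2j,\dots,2j,4j)).
\end{equation}
For a smooth curve, the right side of \eqref{E:twist} is isomorphic to $R'(C)$,
by flipping $z$ and $p_1$. So both constructions are limits of the algebras
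attached to smooth curves.

Normalize $C$ at all nodes that do not lie on an elliptic tail. The connected
components $C_v$ of the result will be called the \emph{pieces} of $C$. They
are the vertices $v\in V$ of a connected graph, whose edges $e\in E$ are the
normalized nodes. The \emph{special points} $p_v$ of $C_v$ are its marked
points and the branches of the normalized nodes. Let $m_v$ be their number. A
piece is of one of three kinds:
\begin{enumerate}
\item a smooth rational curve, with $m_v\ge3$;
\item a smooth curve of genus one, with $m_v\ge2$;
\item a \emph{tail piece} $\bP^1\cup_qY$, with $m_v\ge2$ special points on
$\bP^1$.
\end{enumerate}
For the first two kinds put $\cA_v=\cA(C_v,p_v)$, $N_v=N(C_v,p_v)$ and
$G_v=G(C_v,p_v)$. For a tail piece put
\[
\cA_v=\bigoplus_{k\text{ even},\ \mu}W(C_v,(p_v,z);k,(\mu,k)),\quad
N_v=N(\bP^1,(p_v,q)),\quad G_v=G(\bP^1,p_v).
\]
In this case $G_v$ acts on $N_v$ as the subgroup of $G(\bP^1,(p_v,q))$ that
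does not flip $q$.

Let $\mathrm{Fr}\to\Par(\bP^1,p_v)$ be the $\SL_2$-torsor of frames of $\cE_q$.
By the Peter--Weyl theorem,
\begin{equation}\label{E:frame}
H^0\Bigl(\mathrm{Fr}/\{\pm1\},L^k\otimes\bigotimes Q_a^{\mu_a}\Bigr)
=\bigoplus_{\nu\text{ even}}\mathrm{Sym}^\nu\bC^2\otimes
W(\bP^1,(p_v,q);k,(\mu,\nu)).
\end{equation}

\begin{lemma}\label{L:tail}
For a tail piece, $\cA_v$ is the direct sum of the spaces \eqref{E:frame} with
$k$ even. In particular it does not depend on $(Y,z)$, and it has an action of
$\SL_2$ commuting with the Hecke transformations in $G_v$. It is a finitely
generated domain with rational singularities.
\end{lemma}

\begin{proof}
Sending $\cE$ to $\cE'=\ker(\cE\to Q_z)$ makes $\Par(C_v,(p_v,z))$ a
$\bP^1$-bundle over the stack of bundles with determinant $\cO(-z)$ and lines
at $p_v$. The line bundle $L\otimes Q_z$ is the pullback of
$\det R\Gamma(\cE')^{-1}$, so we may compute sections on the latter stack.

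The curve $Y$ has a simple bundle of rank two with determinant $\cO(-z)$. If
$Y$ is smooth, take the stable bundle. If $Y$ is nodal, glue
$\cO\oplus\cO(-1)$ so that the two fibres of $\cO$ are not identified, and
twist by a line bundle of degree zero. Since $\chi(\mathrm{ad})=0$, such a
bundle has no deformations with fixed determinant. The bundles that restrict to
it on $Y$ therefore form a dense open substack, isomorphic to
$\mathrm{Fr}/\{\pm1\}$.

Restriction thus embeds each graded piece of $\cA_v$ in \eqref{E:frame},
compatibly with multiplication. For $k$ even and $0\le\nu\le k$, the space
$W(Y,(q,z);k,(\nu,k))$ has dimension $\nu+1$ if $\nu$ is even, and is zero
otherwise. By factorization at $q$ the two sides have the same dimension.

The algebra of highest weight vectors is the part of $\cA(\bP^1,(p_v,q))$ in
which $k$ and $\nu$ are even. It is finitely generated with rational
singularities by Lemma~\ref{L:rational} and \cite{Boutot}. Both properties pass
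from the algebra of highest weight vectors to the whole algebra \cite{Popov}.
\end{proof}

\begin{definition}\label{D:X}
Let $R^0(C)_j\subset\bigotimes_v\cA_v$ be the sum of the graded parts which
have level $4j$ at every vertex, weight $2j$ at every marked point, and the
same weight $\mu_e$ at the two branches of every $e\in E$. We set
\[
X(C)=\Proj R(C),\qquad X^0(C)=\Proj R^0(C),\qquad N=\prod_vN_v.
\]
\end{definition}

If $C$ is smooth, then $X(C)=X^0(C)=N(C)$. In general the integers
$u_e=\mu_e-2j$ grade $R^0(C)$, so the torus $\bT=\bG_m^E$ acts on $X^0(C)$. If
$C$ has an elliptic tail, then $\SL_2$ acts as well.

The algebra $R^0(C)$ is a flat degeneration of $R(C)$ \cite{Manon}. Let us
recall why. A bundle on $C$ consists of bundles on the pieces and a gluing
isomorphism at each $e\in E$. Applying the Peter--Weyl theorem to these
isomorphisms identifies $R(C)$ with $R^0(C)$ as a vector space. The product of
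elements of weights $(\mu_e)$ and $(\mu'_e)$ is their product in $R^0(C)$ plus
terms of smaller weight. Hence $R^0(C)$ is the associated graded algebra of the
filtration of $R(C)$ by $\sum_e\mu_e$.

\subsection{Polarization on the limits}\label{S:pol}

Put $M=2j+1$ and $\theta_i=\pi i/2M$. By \eqref{E:verlinde}, the degree $j$
parts of $R(C)$, $R'(C)$ and $R^0(C)$ all have dimension
\begin{equation}\label{E:hilb}
P_n(M)=\sum_{\substack{0<i<2M\\ i\text{ odd}}}\chi_i^n,
\qquad \chi_i=\frac{\sin(\pi i/2)}{\sin\theta_i}.
\end{equation}
Summing residues over a period strip shows that $P_n(M)$ is the residue at
$x=0$ of $M\tan(Mx)/\sin^nx$ for $n$ even, and of $M/(\cos(Mx)\sin^nx)$ for $n$
odd. Thus $P_n$ is a polynomial of degree $n$, and
\begin{equation}\label{E:parity}
P_n(-M)=(-1)^nP_n(M).
\end{equation}

\begin{proposition}\label{P:fano}
Let $R$ be one of $R(C)$, $R'(C)$ and $R^0(C)$. Then $R$ is Gorenstein with
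canonical module $R(-1)$. The variety $X=\Proj R$ is a $\bQ$-Fano variety of
dimension $n$, and $R=\bigoplus_jH^0(X,-jK_X)$.
\end{proposition}

\begin{proof}
The algebra $R^0(C)$ is the invariant ring of a diagonalizable group acting on
$\bigotimes\cA_v$. It is therefore a finitely generated domain with rational
singularities. The same then holds for $R(C)$, by the degeneration above and
\cite{Elkik}. For $R'(C)$, degenerate at all the nodes and use
Lemma~\ref{L:rational}.

By \eqref{E:parity}, the Hilbert series satisfies $H(1/t)=(-1)^{n+1}tH(t)$. A
graded Cohen--Macaulay domain with this symmetry is Gorenstein, with canonical
module $R(-1)$ \cite{Stanley}.

Write $R=\bigoplus H^0(X,\lfloor jD\rfloor)$ with $D$ an ample $\bQ$-divisor.
The coefficient of $j^{n-1}$ in the asymptotic Riemann--Roch formula is
$-(K_X/2+\{jD\})\cdot D^{n-1}/(n-1)!$. It does not depend on $j$, because the
Hilbert function is a polynomial. Hence $D$ is integral. The canonical module
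is then $\bigoplus H^0(K_X+jD)$ \cite{Watanabe}, so $D\sim-K_X$. Finally the
cone $\operatorname{Spec}R$ is Gorenstein with rational singularities, hence
canonical, and so $X$ is klt.
\end{proof}

\begin{theorem}\label{T:ps}
For every stable $n$-pointed curve $C$ of genus one with $n\ge3$, the variety
$X^0(C)$ is K-polystable.
\end{theorem}

We shall prove this theorem in \S\ref{S:stab}.

\section{Construction of the morphism $\Phi$}

We deduce Theorem~\ref{T:1} from Theorem~\ref{T:ps} by showing that
\begin{itemize}
\item[(i)] $C\mapsto X^0(C)$ is a morphism which factors through $\Mps/S_n$;
\item[(ii)] the induced morphism is finite and birational onto its image;
\item[(iii)] the image is a component of $M^K$ if $n\ne4$.
\end{itemize}

\subsection{$\Phi$ is a morphism}\label{S:morphism}

We use the openness of K-semistability and the moduli property of $M^K$
\cite{Xu}. Consider a flat family of graded algebras over a regular local ring,
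whose closed fibre is as in Proposition~\ref{P:fano}. It is finitely generated
by Nakayama's lemma, and it is Gorenstein with canonical module generated in
degree one. Its $\Proj$ is therefore a $\bQ$-Gorenstein family of $\bQ$-Fano
varieties. Applying this to the degeneration of \S\ref{S:product}, we see that
$X(C)$ is K-semistable and defines the same point of $M^K$ as $X^0(C)$.

Now take the local ring at $C$ of an \'etale chart of
$\overline{\mathcal M}_{1,n}$. If $C$ has an elliptic tail, choose the chart so
that $z$ extends to a section. By (A) we obtain a flat family of algebras with
closed fibre $R(C)$. Its geometric generic fibre is the algebra of the generic
smooth curve. This family gives a morphism to $M^K$. Hence the rational map
$C\mapsto N(C)$ is regular at $C$, with value $X^0(C)$. We obtain
\[
\Phi:\M_{1,n}\longrightarrow M^K.
\]
It is $S_n$-invariant, and by Lemma~\ref{L:tail} it is constant on the fibres
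of $\Upsilon$. As $\Mps$ is normal, $\Phi$ factors through $\Mps/S_n$.

\subsection{Recovering the curve}\label{S:torelli}

We first recall an explicit model of $N(C,p)$ for $C$ smooth of genus one; see
also \cite{FJ}. A Hecke modification at $p_1$, followed by a twist, identifies
$\Par(C,p)$ with the stack of parabolic bundles of determinant $\cO(p_1)$. Let
$\cE_0$ be the stable bundle with this determinant. The parabolic structures on
$\cE_0$ form an open substack, with moduli space
\[
\prod_a\bP(\cE_{0,p_a})=(\bP^1)^m.
\]
Every $A\in\Pic^0(C)$ is a subbundle of $\cE_0$ in exactly one way, and taking
fibres gives a map $\iota:\Pic^0(C)\to(\bP^1)^m$. Two distinct subbundles $A$
and $A'$ have the same fibre at $p_a$ exactly when
$A\otimes A'\simeq\cO(p_1-p_a)$. So the $a$-th coordinate of $\iota$ is the
quotient by the involution $A\mapsto A^{-1}(p_1-p_a)$. For $m\ge2$ it follows
that $\iota$ is an embedding. The products of pairs of these involutions are
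the translations by the $p_a-p_b$, so the image of $\iota$ determines $(C,p)$.

For $m\ge3$, the moduli space for equal weights slightly larger than $1/m$ is
the blow-up $B_m$ of $(\bP^1)^m$ along this curve \cite{BH}. A subbundle of
degree $d$ containing $s$ of the lines destabilizes for these weights only if
$2d-1+s\ge2$. Thus the complement of $B_m$ in the stack has codimension at
least two.

\begin{lemma}\label{L:torelli}
Let $(C,p)$ be a smooth $m$-pointed curve of genus $h$.
\begin{enumerate}
\item If $h=1$ and $m\ge3$, then $N(C,p)$ determines $C$ together with its
unordered marked points \cite{FJ}.
\item If $h=0$ and $m\ge5$, then $N(C,p)$ determines $(C,p)$ up to countably
many possibilities.
\item If $(h,m)=(0,4)$ or $(1,2)$, then the pair $(N(C,p),N^{sss})$ determines
$(C,p)$ up to finitely many possibilities.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{E:codim}, divisors on $N(C,p)$ and on $\Par(C,p)$ correspond.
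Consider the cone $0\le\mu_a\le k$. Its extremal rays are indexed by the
subsets $S$ on which $\mu_a=k$. By \eqref{E:verlinde}, the space of level $k$
on such a ray has dimension $k+1$ if $|S|$ is even. It has dimension one if
$|S|$ is odd and $k$ is even. So this is the effective cone of $N(C,p)$, and
its rays are alternately pencils and rigid divisors.

Choose a rigid ray. The $m$ adjacent pencils define a rational map to
$(\bP^1)^m$. Since $G(C,p)$ permutes the rigid rays transitively, we may assume
that $S=\{1\}$, which is the ray $\mu=0$ for determinant $\cO(p_1)$. The
pencils are then the coordinates of the model above, and the rigid divisor is
the exceptional divisor of $B_m$. Its image is the curve $\iota(\Pic^0C)$,
which determines the pointed curve.

(2) Here $N(C,p)$ is isomorphic in codimension one to the blow-up of
$\bP^{m-3}$ at the images of the $p_a$ on a rational normal curve \cite{Bauer}.
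The map to $\bP^{m-3}$ is given by one of the countably many complete linear
systems on $N(C,p)$. The $m$ points are the images of its exceptional divisors.

(3) In the first case the pair is $\bP^1$ with four points projectively
equivalent to $p$. In the second it is $\bP^1\times\bP^1$ with the curve
$\iota(\Pic^0C)$.
\end{proof}

\begin{proposition}\label{P:finite}
The morphism $\Mps\to M^K$ is finite.
\end{proposition}

\begin{proof}
Otherwise there are uncountably many curves $C_b$ of the same topological type,
with distinct images under $\Upsilon$, for which the varieties $X^0(C_b)$ are
isomorphic. By Proposition~\ref{P:fano}, the graded algebras $R^0(C_b)$ are
isomorphic too. Up to conjugacy there are only countably many homomorphisms
from $\bT\times\SL_2$ to a given linear algebraic group. After passing to an
uncountable subset, we may therefore assume that the isomorphisms are
equivariant.

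Let $A_b$ be $R^0(C_b)$, or its algebra of highest weight vectors if there is
an elliptic tail. The $A_b$ are isomorphic as algebras graded by $j$, the $u_e$
and, in the second case, $\nu$. The part of $A_b$ in which all weights are
central has $\Proj$ equal to $N=\prod N_v$. The projections of this product are
given by complete linear systems, and $\Pic(N)$ is countable. Shrinking our set
again, we may assume that the isomorphisms respect the factors.

Lemma~\ref{L:torelli}(1) and (2) now leave countably many possibilities for the
pointed curve defining $N_v$, unless it has type $(0,4)$ or $(1,2)$. Since
$n\ge3$, these types occur only if there are at least two pieces or there is a
tail piece. In that situation every piece contains either $q$ or a branch of an
edge that is not a loop. Call such edges, and $q$, the \emph{free directions}.

We claim that $x=(x_v)\in N$ has all $x_v$ stable if and only if the following
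holds. For each free direction there are homogeneous $f,f'\in A_b$ such that
$f$ has non-central weight in that direction only, while $ff'$ has central
weights and does not vanish at $x$. If all $x_v$ are stable, they remain stable
for nearby weights, and $f$ and $f'$ exist by (B). If $x_v$ is strictly
semistable, take a free direction at $v$. The group $\bG_m$ of automorphisms of
the split bundle representing $x_v$ acts nontrivially on the fibre of the line
bundle of which $f$ is a section. Hence $f$ vanishes at that bundle, and the
claim follows.

So the isomorphisms preserve the loci $N_v^{sss}$, and
Lemma~\ref{L:torelli}(3) applies to the two remaining types. The pointed curves
defining the $N_v$ determine $\Upsilon(C_b)$. This point therefore takes only
countably many values, a contradiction.
\end{proof}

\subsection{Deformations of $N(C)$}\label{S:def}

\begin{lemma}\label{L:def}
Let $C\in M_{1,n}$, with $n=3$ or $n\ge5$. The space of first order
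deformations of $N(C)$ has dimension at most $n$.
\end{lemma}

\begin{proof}
The normal bundle $\mathcal N$ of the elliptic curve
$\iota(\Pic^0C)\subset(\bP^1)^n$ is ample of degree $4n$, so
$h^0(\mathcal N)=4n$. For the blow-up $B_n$ we have
\[
H^1(B_n,T_{B_n})=\operatorname{coker}\bigl(H^0(T_{(\bP^1)^n})\to
H^0(\mathcal N)\bigr).
\]
A connected linear algebraic group preserving the curve acts trivially on it,
and hence on each factor $\bP^1$. So the displayed map is injective, and
$h^1(T_{B_n})=4n-3n=n$.

If $n=3$, there is no wall between the weights defining $B_3$ and the central
weights, so $N(C)=B_3$. Let $n\ge5$, and let $U$ be the moduli space of bundles
that are stable for both systems of weights. Its complement has codimension at
least two in the normal variety $N(C)$, so first order deformations of $N(C)$
inject into $H^1(U,T_U)$. Its complement in $B_n$ has codimension at least
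three by \eqref{E:codim}, so $H^1(U,T_U)=H^1(B_n,T_{B_n})$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:1}}

Part (1) is Theorem~\ref{T:ps} for smooth curves, together with the
Yau--Tian--Donaldson theorem for $\bQ$-Fano varieties \cite{LXZ}. Part (2)
follows from \S\ref{S:morphism} and Proposition~\ref{P:finite}.

The finite morphism $\Mps/S_n\to\cK_n$ is injective on the locus of smooth
curves by Lemma~\ref{L:torelli}(1). It is therefore birational. Since its
source is normal, it is the normalization. If $n\ne4$, Lemma~\ref{L:def} shows
that $M^K$ has dimension at most $n$ at the point $N(C)$. As $\cK_n$ is
irreducible of dimension $n$, it is a component. \qed

\section{K-stability of the limits}\label{S:stab}

We begin by fixing conventions. Let $X$ be a $\bQ$-Fano variety with
anticanonical ring $R$. A test configuration corresponds to a decreasing
filtration of $R$. If the average of its jumping numbers on $R_j$ is
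$F_0j+F_1+O(1/j)$, the Futaki invariant is
\begin{equation}\label{E:fut}
\Fut=-2F_1.
\end{equation}

The filtration of a nontrivial \emph{special} test configuration is, up to a
shift, the order of vanishing along a divisorial valuation $w$. In this case
\[
\Fut=A(w)-S(w),
\]
where $A(w)$ is the log discrepancy and $S(w)$ is the coefficient $F_0$ for the
filtration by $w$ \cite{Xu}. The central fibre $\Proj(\mathrm{gr}_wR)$ is
$\bQ$-Fano, hence rationally connected \cite{Zhang}. The residue field of $w$
is the field of $\bG_m$-invariant rational functions on it. Consequently:

\smallskip
$(*)$ \emph{For every dominant rational map from $X$ to a projective variety,
the center of $w$ on that variety has a rationally connected resolution.}

\smallskip
Finally, let a reductive group $\bG$, possibly disconnected, act on $X$. By the
equivariant criterion \cite{Zhuang,LX}, if $X$ is not K-polystable then it has
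a nontrivial $\bG$-equivariant special test configuration with $\Fut\le0$.

\subsection{Unstable limits}\label{S:unstable}

Let $r_\nu$ be the dimension of the space of genus zero conformal blocks of
level $4j$, with $n$ weights equal to $2j$ and one equal to $\nu$. It vanishes
for odd $\nu$. Flipping the last point and one other shows that
$r_\nu=r_{4j-\nu}$.

\begin{lemma}\label{L:mean}
There is a number $\tau>1/2$ such that
\[
\frac{\sum_\nu\nu\,(\nu+1)r_\nu}{\sum_\nu(\nu+1)r_\nu}
=4\tau j+(2\tau-1)+O(1/j).
\]
\end{lemma}

\begin{proof}
We use the notation of \S\ref{S:pol} and put $x=\nu+1$, so that $x$ runs over
the odd numbers between $1$ and $2M-1$. By \eqref{E:verlinde},
\[
r_\nu=\frac1M\sum_{i\text{ odd}}\sin\theta_i\,\sin(x\theta_i)\,\chi_i^n.
\]
Differentiate the identities
\[
\sum_x\cos x\theta=\frac{\sin2M\theta}{2\sin\theta},\qquad
\sum_x\sin x\theta=\frac{\sin^2M\theta}{\sin\theta}
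\]
once and twice respectively, and evaluate at $\theta_i$ with $i$ odd. We get
\[
\sum_xx\sin x\theta_i=\frac M{\sin\theta_i},\qquad
\sum_xx^2\sin x\theta_i=\frac{2M^2+1-2\chi_i^2}{\sin\theta_i}.
\]
Hence $\sum xr_\nu=P_n(M)$, and the mean value of $x$ is
\[
\frac{\sum x^2r_\nu}{\sum xr_\nu}
=\frac1M\Bigl(2M^2+1-2\,\frac{P_{n+2}(M)}{P_n(M)}\Bigr).
\]
By \eqref{E:parity} this is an odd rational function of $M$. It thus equals
$2\tau M+O(1/M)$, where $\tau=1-c_{n+2}/c_n$ and $c_n$ is the leading
coefficient of $P_n$. Substituting $M=2j+1$ and $\nu=x-1$ gives the expansion.

From \eqref{E:hilb},
\[
c_n=2\Bigl(\frac2\pi\Bigr)^n\sum_{i\text{ odd}}
\Bigl(\frac{\sin(\pi i/2)}i\Bigr)^n.
\]
For even $n$ the series decreases with $n$. For odd $n\ge3$ it lies between
$26/27$ and $1$. Therefore
\[
\frac{c_{n+2}}{c_n}\le\frac4{\pi^2}\cdot\frac{27}{26}<\frac12.\qedhere
\]
\end{proof}

The following proposition is not needed for Theorem~\ref{T:1}. It explains why
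the twist in \eqref{E:twist} is necessary.

\begin{proposition}\label{P:unstable}
If $C$ has an elliptic tail, then $\Proj R'(C)$ is K-unstable.
\end{proposition}

\begin{proof}
Let $\mu$ be the weight at the node attaching the tail. As in
\S\ref{S:product}, the numbers $4j-\mu$ are the jumping numbers of a test
configuration. For even $\mu$, the tail contributes a space of dimension
$4j-\mu+1$. So the jumping number $\nu=4j-\mu$ has multiplicity
$(\nu+1)r_\nu$. By Lemma~\ref{L:mean} and \eqref{E:fut}, we have
$\Fut=-2(2\tau-1)<0$.
\end{proof}

\subsection{Invariant rationally connected subvarieties}\label{S:todd}

Let $G\subset\prod_vG_v$ be the subgroup of elements which, for each $e\in E$,
flip both branches of $e$ or neither. It acts on $N$.

The lifts of elements of $G$ to $\bigotimes\cA_v$ preserve $R^0(C)$. A lift
changes the sign of $u_e$ if it flips $e$, and fixes $u_e$ otherwise. Let $\bG$
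be the group of automorphisms of $X^0(C)$ generated by these lifts, by $\bT$
and, if there is an elliptic tail, by $\SL_2$. The image of $\bT$, or of
$\bT\times\SL_2$, is a normal subgroup of finite index, so $\bG$ is reductive.

Each $e\in E$ either lies on a cycle or has marked points on both of its sides.
So every special point lies on a cycle or on a simple path between two marked
points. Such a cycle or path uses exactly two special points on each piece that
it visits, and some element of $G$ flips precisely these. Therefore:

\smallskip
$(**)$ \emph{Every special point of $C_v$ is flipped by an element of $G$ which
flips exactly two special points of $C_v$.}

\smallskip
The next lemma is a special case of results in \cite{ELW,KZ}. We include the
short proof.

\begin{lemma}\label{L:todd}
Let a finite abelian $2$-group act on a projective variety $Z$ which has a
rationally connected resolution. If every orbit has at least $2^s$ elements,
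then $\dim Z\ge s$.
\end{lemma}

\begin{proof}
By equivariant resolution we may assume that $Z$ is smooth. On an invariant
subvariety whose components are permuted transitively, an equivariant line
bundle has a nonzero rational section which is an eigenvector for the group.
Hence its first Chern class takes invariant cycles to classes of invariant
cycles. Working on the flag bundle of $T_Z$, we conclude that every Chern
number of $Z$ is the degree of an invariant zero-cycle. So every Chern number
is divisible by $2^s$.

The denominator of the Todd polynomial of degree $d$ is $2^d$ times an odd
number. Since $\chi(\cO_Z)=1$, the Riemann--Roch theorem gives $\dim Z\ge s$.
\end{proof}

\begin{proposition}\label{P:center}
Let $Z\subset N$ be a $G$-invariant subvariety with a rationally connected
resolution. Then $Z$ has codimension at most one. If $C$ has an elliptic tail,
then $Z=N$.
\end{proposition}

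\begin{proof}
Consider a representation $\rho$ as in (B), and the group of sign characters
$\chi$ with $\rho\otimes\chi\simeq\rho$. If $\rho=\xi\oplus\xi^{-1}$ is
reducible, then $\chi$ is $1$ or $\xi^{-2}$, so the group has order at most
two. If $\rho$ is irreducible, each such $\chi$ occurs in
$\operatorname{End}\rho$, so the order is at most four. When it equals four,
$\operatorname{End}\rho$ is the sum of these characters. They cannot all be
trivial around a given puncture, because a matrix of trace zero in
$\mathrm{SU}(2)$ is not scalar. So in every case at most two elements of the
stabilizer take a prescribed value at a given puncture.

Choose a rooted spanning tree in the graph of pieces, and build an element of
the stabilizer in $G$ of a point of $N$, starting from the root. There are at
most four choices at the root. At each later vertex the value on the incoming
edge is already fixed, so there are at most two choices. The stabilizer thus
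has order at most $2^{|V|+1}$.

Suppose that there is no elliptic tail, and let $h_v$ be the genus of $C_v$.
Then $G$ has rank at least $\sum(2h_v+m_v-1)-|E|$, while
$\dim N=\sum(3h_v-3+m_v)$. Every orbit therefore has at least $2^s$ elements,
where
\begin{equation}\label{E:orbit}
s=\dim N-\Bigl(\sum_vh_v+|E|-|V|+1\Bigr)=\dim N-1.
\end{equation}

If there is an elliptic tail, the graph is a tree, $G$ has rank $n-1$, and
$\dim N=n-1-|V|$. Take the tail piece as the root. Since $q$ is never flipped,
there are at most two choices at the root as well. Every orbit then has at
least $2^{\dim N}$ elements. In both cases we conclude by Lemma~\ref{L:todd}.
\end{proof}

\begin{remark}\label{R:genus}
The quantity subtracted in \eqref{E:orbit} is the arithmetic genus of $C$. In
genus $g$ the same count allows centers of codimension up to $g$, and the
argument in \S\ref{S:notail} below only treats divisors.
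\end{remark}

\subsection{Proof of polystability: curves without an elliptic tail}
\label{S:notail}

Write $X=X^0(C)$ and $R=R^0(C)$. Let $w$ be the valuation of a nontrivial
$\bG$-equivariant special test configuration of $X$. We have to show that
$A(w)>S(w)$. For $f\in R_j$, we write $w(f)$ for the order of vanishing of the
section $f$.

\smallskip
\emph{Step 1: $w$ is centered on a divisor of $N$.}
The part of $R$ in which all $u_e$ vanish has $\Proj$ equal to $N$. This gives
a dominant rational map $X\dashrightarrow N$, and $\dim N=n-|E|$.

Choose a lift $\tilde\gamma$ of each $\gamma\in G$. If $f\in R_j$ is
$\bT$-homogeneous, then $\mathrm{Nm}(f)=\prod_\gamma\tilde\gamma f$ has central
weights, by $(**)$. Since $w$ is invariant,
\begin{equation}\label{E:norm}
w(f)=w(\mathrm{Nm}(f))/|G|.
\end{equation}
The filtration of $R_j$ by $w$ is $\bT$-stable, so it is determined by its
values on homogeneous elements. If $w$ were trivial on the function field of
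$N$, then \eqref{E:norm} would make this filtration trivial. So the center of
$w$ on $N$ is a proper subvariety. By $(*)$ and Proposition~\ref{P:center}, it
is a $G$-invariant prime divisor $B$.

\smallskip
\emph{Step 2: a general point of $B$ is stable in every factor.}
The locus $N_v^{sss}$ is a divisor only for the types $(0,4)$ and $(1,2)$. For
type $(1,2)$ it is an elliptic curve, and its preimage in $N$ is not rationally
connected. For type $(0,4)$ it consists of four points. They correspond to the
four choices of local eigenvalues $\pm\sqrt{-1}$ with product one, up to a
common sign. An element flipping exactly two special points moves each of them.
By $(**)$, the preimage of such a point is not $G$-invariant.

\smallskip
\emph{Step 3: $w$ is centered on a divisor of $X$.}
By Step 2, $B$ corresponds to a prime divisor $\cB$ on the smooth stack
$\prod_v\Par(C_v,p_v)$. Rescale $w$ so that it restricts to $\ord_B$. Formula
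\eqref{E:norm} also holds for $\ord_{\cB}$. Moreover, both $w$ and $\ord_{\cB}$
have minimum zero on $R_j$ for sufficiently divisible $j$. Hence
\[
w(f)=\ord_{\cB}(f)\qquad\text{for every $\bT$-homogeneous }f\in R_j.
\]

Let $D$ be the center of $w$ on $X$. The part of central weight of its
homogeneous coordinate ring is the coordinate ring of $B$. A general point of
$\cB$ is stable for all weights near the central ones, so by (B) the
$\bT$-weights occurring in the coordinate ring of $D$ span a lattice of rank
$|E|$. Therefore $\dim D=\dim B+|E|=n-1$. The value group of $w$ is $\bZ$, so
$w=\ord_D$ and $A(w)=1$.

\smallskip
\emph{Step 4: $S(w)<1$.}
Let $F\in\bigotimes\cA_v$ be an equation of $\cB$, and let $k_v\ge0$ be its
level at $v$. The class of $\cB$ is $G$-invariant. By $(**)$, the weight of $F$
at every special point of $C_v$ is $k_v/2$. In particular every $k_v$ is even.
Put
\[
\varphi(t)=\lim_{j\to\infty}\frac{\dim\{f\in R_j:w(f)\ge tj\}}{\dim R_j},
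\qquad\text{so that}\quad S(w)=\int_0^\infty\varphi(t)\,dt.
\]

For sufficiently divisible $b$, the element $F^b$ is a section of a base point
free line bundle on $N$. Choose a section $F'$ of the same bundle which does
not vanish on $B$. Multiplication by $F'/F^b$ injects
$\mathrm{gr}_w^{i+b}R_j$ into $\mathrm{gr}_w^iR_j$ for every $i\ge0$. It
follows that $\varphi$ is convex.

This line bundle on $N$ is nontrivial, so there is a vertex $v$ with $k_v\ge2$
and $\dim N_v\ge1$. Let $d$ be the sum of $\dim N_v$ and the number of edges
incident to $v$. Then $d\ge2$, because a vertex without edges has
$\dim N_v=n$.

A section $f\in R_j$ with $w(f)\ge i$ is divisible by $F^i$, and the quotient
has level at most $4j-2i$ at $v$. So $i\le2j$, and the weight on each edge
incident to $v$ takes at most $4j-2i+1$ values. The bound in (A) now gives
\[
\dim\{f\in R_j:w(f)\ge i\}\le(4j+1)^{n-d}(4j-2i+1)^d.
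\]
Thus $\varphi(t)=0$ for $t\ge2$, and $\varphi(t)=O((2-t)^2)$ as $t\to2$. By
convexity $\varphi(t)\le1-t/2$ on $[0,2]$, and the inequality is strict for $t$
slightly less than $2$. We conclude that $S(w)<1=A(w)$.

\subsection{Proof of polystability: curves with an elliptic tail}

We keep the notation $X$, $R$ and $w$. The highest weight vectors of $R$ are
sections of line bundles on the stack
\[
\Par(\bP^1,(p_{v_0},q))\times\prod_{v\ne v_0}\Par(C_v,p_v),
\]
where $v_0$ is the tail piece. They are graded by $(j,u,\nu)$. The ratios of
highest weight vectors of equal degree form the function field of $N$.

By $(*)$ and Proposition~\ref{P:center}, $w$ is trivial on this field. So the
value of $w$ on a homogeneous highest weight vector depends only on its degree,
and the dependence is linear. Averaging over $G$ and using $(**)$ removes the
dependence on $u$. The filtration by $w$ is stable under $\bT\times\SL_2$.
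Hence there are constants $a$ and $b$ such that
\[
w=aj+b\nu\qquad\text{on the $\mathrm{Sym}^\nu\bC^2$-isotypic part of }R_j.
\]
Since $w$ is nontrivial, $b\ne0$.

We claim that $b<0$. Where the bundle on $\bP^1$ is trivial, we may compare the
line $\ell_q$ with the lines $\ell_1,\ell_2$ at two special points of the tail
piece. The loci $\ell_q=\ell_1$ and $\ell_q=\ell_2$ do not dominate $N_{v_0}$.
So there is a nonzero highest weight vector $f$ of central weights which
vanishes on both. Let $\nu$ be its highest weight. At a general point, $f$ is a
binary form $\sigma$ of degree $\nu$ in the variable $\ell_q$, with two
distinct roots. The Hessian of $\sigma$ is therefore nonzero.

Let $I\simeq\mathrm{Sym}^\nu\bC^2$ be the module generated by $f$. On a general
fibre of the frame bundle $\mathrm{Fr}$, the space $I\cdot I$ restricts to the
space of matrix coefficients of $\sigma\otimes\sigma$. Since the Hessian is
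nonzero, $I\cdot I$ contains a copy of $\mathrm{Sym}^{2\nu-4}\bC^2$. But
$w\ge2w(f)$ on $I\cdot I$. This gives $b(2\nu-4)\ge2b\nu$ and proves the claim.

By Lemma~\ref{L:tail} and factorization, the $\mathrm{Sym}^\nu\bC^2$-isotypic
part of $R_j$ has dimension $(\nu+1)r_\nu$. Lemma~\ref{L:mean} and
\eqref{E:fut} now give
\[
\Fut=-2b\,(2\tau-1)>0.
\]
This completes the proof of Theorem~\ref{T:ps}. \qed

\end{document}
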